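\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title{Stopping Set Distributions of Some Linear Codes:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iterative decoding on the binary erasure channel (BEC) is governed by the
stopping sets of the parity-check matrix in use. Such a matrix is BEC-optimal
if it has as few stopping sets as possible and, subject to this, as few rows
as possible. Jiang, Xia and Fu found the unique BEC-optimal matrices of the
Simplex, Hamming, first order Reed-Muller and extended Hamming codes, and
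computed their stopping set distributions. This paper gives a short,
self-contained proof of these results. The main step is to count ordered
tuples of points by rank. The count is a divided difference, and one
application of inclusion-exclusion turns it into the stopping set distribution
of the Hamming and extended Hamming codes. The original formulas are recovered
term by term, without inverting any system of equations and without the Cauchy
binomial theorem.
\end{abstract}

\section{Introduction}

On the binary erasure channel (BEC), an iterative decoder fails exactly when
the erased positions contain a nonempty stopping set of its parity-check matrix
\cite{dptru}. One therefore wants to know which matrices of a given code have
the fewest stopping sets, and how many stopping sets of each size remain.

Let $C$ be a binary linear code of length $n$, and let $H$ be a parity-check
matrix of $C$, possibly with dependent rows. We identify each binary word with
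its support. A set $S$ of coordinates is a \emph{stopping set} of $H$ if
$|h\cap S|\ne1$ for every row $h$. Write $\St(H)$ for the family of stopping
sets, including $\emptyset$, and $T_u(H)$ for the number of them of size $u$.
The sequence $\{T_u(H)\}_{u=0}^n$ is the \emph{stopping set distribution}
(SSD) of $H$. Let $H^*$ have all nonzero words of $C^\perp$ as its rows. Then
$\St(H^*)\subseteq\St(H)$, so $H$ and $H^*$ have the same SSD if and only if
they have the same stopping sets. Following \cite{jxf}, we call $H$
\emph{BEC-optimal} if it has the fewest rows among the parity-check matrices
with this property.

Schwartz and Vardy \cite{sv} and Etzion \cite{e} studied how many rows are
needed to exclude all nonempty stopping sets smaller than the minimum distance.
Abdel-Ghaffar and Weber \cite{aw} found the SSD of the full-rank matrix of a
Hamming code by inclusion-exclusion over its rows, and in \cite{wa2} they
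determined the first terms of the SSD of $H^*$ for every code. Jiang, Xia and
Fu \cite[Theorems 1--5]{jxf} then treated the Simplex, Hamming, first order
Reed-Muller and extended Hamming codes completely. For each of these codes they
proved that the minimum-weight dual words form the unique BEC-optimal matrix,
and they computed its SSD. Theirs is the only proof known to us.

The hard part is the SSD of the Hamming and extended Hamming codes, which rests
on six counting lemmas \cite[Lemmas 7--12]{jxf}. These set up a triangular
system for the number of sets generating a flat and invert it by the Cauchy
binomial theorem. They then describe what remains of a generating set when all
its indispensable points are removed, count the ways of putting those points
back, and invert the resulting second system.

In this paper we prove all five theorems, with two direct counts in place of
the six lemmas. First, building a tuple one point at a time gives a two-term
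recursion, which is also the recursion of a divided difference. Second, we
prescribe \emph{some} indispensable points instead of removing \emph{all} of
them. The rest of the tuple is then constrained only by its rank, so
inclusion-exclusion applies at once. Both counts use only the sizes of the
flats, and they cover the projective and the affine geometry together.

The tools are classical. The recursion is Leibniz's rule for divided
differences \cite{db}, and counting in finite vector spaces with products such
as (\ref{p}) below is familiar from Goldman and Rota \cite{gr}. That the sizes
of the flats determine the number of subsets of each size and rank is known for
all perfect matroid designs; see Mphako \cite{mp} and the account of
Brylawski's work in \cite{eb}. Proposition \ref{nec} and the descriptions of
the stopping sets in Section 3 are due to \cite{jxf}. We prove them here in
shortened form. What is new is the derivation of the SSD in Sections 4 and 5.

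Section 2 fixes the notation. Section 3 identifies the BEC-optimal matrices,
Section 4 contains the two counts, and Section 5 gives the SSDs. Section 6
concludes the paper.

\section{Preliminaries}

This section describes the geometries, the codes, and the one family of numbers
that we need. Throughout, $m\ge2$.

\subsection{Finite Geometries}

We realize $PG(m-1,2)$ and $EG(m,2)$ as spanning sets $X\subseteq\F_2^\rho$,
whose elements are called \emph{points}. The notation is as follows.
\[
\begin{array}{c|cccccc}
 & X & \rho & f_r\ (r\ge1) & d & \cL & \cZ\\ \hline
PG & \F_2^m\setminus\{0\} & m & 2^r-1 & 3 & \mathcal S(m) & \mathcal H(m)\\
EG & \{1\}\times\F_2^m & m+1 & 2^{r-1} & 4 & RM(m,1) & \hat{\mathcal H}(m)
\end{array}
\]
Put $f_0=0$ and $n=|X|=f_\rho$. For $A\subseteq X$, let $\langle A\rangle$ be
its linear span. The \emph{rank} of $A$ is $\dim\langle A\rangle$, and the sets
$X\cap\langle A\rangle$ are the \emph{flats}. A flat of rank $r$ has $f_r$
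points and is also called an $(r-1)$-flat. Let
\begin{equation}\label{p}
p_r(z)=\prod_{i=0}^{r-1}(z-f_i),\qquad p_0(z)=1.
\end{equation}
Choosing points one after another, we see that a flat of rank $s\ge r$ contains
$p_r(f_s)$ linearly independent $r$-tuples. Hence the number of $\mu$-flats in
an $l$-flat is
\begin{equation}\label{N}
N(l,\mu)=\frac{p_{\mu+1}(f_{l+1})}{p_{\mu+1}(f_{\mu+1})}=
\begin{cases}
\prod_{i=0}^{\mu}\frac{2^{l-i+1}-1}{2^{\mu-i+1}-1}&\text{in }PG,\\[4pt]
2^{l-\mu}\prod_{i=1}^{\mu}\frac{2^{l-i+1}-1}{2^{\mu-i+1}-1}&\text{in }EG.
\end{cases}
\end{equation}

Consider the matrix whose columns are the points of $X$. Its row space $\cL$
consists of the sets $\{x\in X:\lambda(x)=1\}$, where $\lambda$ is a linear
functional. This is the Simplex code or the first order Reed-Muller code. Its
kernel $\cZ=\cL^\perp$ consists of the subsets of $X$ with sum zero. This is
the Hamming code or the extended Hamming code.

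The points are distinct and nonzero, and in $EG$ a set with sum zero has even
size. So nonzero words of $\cZ$ have weight at least $d$. The sum of $d-1$
distinct points is a further point, and these $d$ points form a word of $\cZ$,
which we call a \emph{block}. The blocks are the lines of $PG$ or the planes of
$EG$. They span $\cZ$, since the weight of a nonzero word drops when we add the
block through $d-1$ of its points.

Every nonzero word of $\cL$ has weight $2^{m-1}$, except for the word $X$ in
$EG$. The words of this weight are the complements of hyperplanes in $PG$, and
the hyperplanes in $EG$. They span $\cL$, since in $EG$ the word $X$ is the
disjoint union of two hyperplanes.

\subsection{Divided Differences}

Write $(z)_v=z(z-1)\cdots(z-v+1)$, with $(z)_0=1$. For $v,s\ge0$, the divided
difference of $(z)_v$ at $f_0,\dots,f_s$ is
\begin{equation}\label{c}
c(v,s)=\sum_{t=0}^{s}\frac{(f_t)_v}{\prod_{0\le i\le s,\ i\ne t}(f_t-f_i)}.
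\end{equation}
With $c(v,-1)=0$, we have
\begin{equation}\label{rec}
c(0,s)=\delta_{s,0},\qquad c(v+1,s)=(f_s-v)\,c(v,s)+c(v,s-1).
\end{equation}
Indeed, $c(0,s)$ is the coefficient of $z^s$ in Lagrange's interpolation
formula for the constant polynomial $1$ at $f_0,\dots,f_s$. For the recursion,
substitute $(f_t)_{v+1}=(f_s-v)(f_t)_v+(f_t-f_s)(f_t)_v$ in (\ref{c}). The
factor $f_t-f_s$ kills the term $t=s$ and cancels the factor $i=s$ in every
other denominator.

\section{BEC Optimal Parity-Check Matrices}

Let $H_\cL$ be the matrix whose rows are the blocks, and let $H_\cZ$ be the
matrix whose rows are the words of weight $2^{m-1}$ in $\cL$. By Section 2.1,
these are parity-check matrices of $\cL$ and $\cZ$, and each consists of all
minimum-weight words of the dual code. In \cite{jxf} they are called
$H^{(1)},H^{(2)}$ for $PG$ and $H^{(3)},H^{(4)}$ for $EG$. We show that none of
their rows can be omitted and that no further rows are needed.

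\begin{Proposition}\label{nec}
Let $H$ be a parity-check matrix of a binary code $C$ with $\St(H)=\St(H^*)$.
If $C^\perp$ has minimum distance at least $3$, then every minimum-weight word
$y$ of $C^\perp$ is a row of $H$.
\end{Proposition}
\begin{proof}
Let $S$ consist of one coordinate in $y$ and all coordinates outside $y$. Then
$S\notin\St(H^*)$, so $|h\cap S|=1$ for some row $h$ of $H$. Now $h\neq0$, so
$|h|\ge|y|$, and also $|h\setminus y|\le1$. Therefore
$|h+y|=|y|-|h|+2|h\setminus y|\le2$, which forces $h=y$.
\end{proof}

\begin{Lemma}\label{stL}
Both $\St(H_\cL)$ and $\St(H_\cL^*)$ consist of the complements of the flats.
\end{Lemma}
\begin{proof}
Let $F=X\setminus S$. Suppose that $F$ is a flat. If a set with sum zero has
all its points but one in $F$, then the last point lies in
$X\cap\langle F\rangle=F$ too. So $S\in\St(H_\cL^*)\subseteq\St(H_\cL)$.

Conversely, let $S\in\St(H_\cL)$. No block meets $S$ exactly once, so $F$
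contains the sum of any $d-1$ distinct points of $F$. In $PG$ this says that
$F\cup\{0\}$ is a subspace. In $EG$ it says that $F+x$ is a subspace for each
$x\in F$. In both cases $F$ is a flat, possibly the empty one.
\end{proof}

\begin{Lemma}\label{stZ}
Both $\St(H_\cZ)$ and $\St(H_\cZ^*)$ consist of the sets $S$ such that
$x\in\langle S\setminus\{x\}\rangle$ for all $x\in S$.
\end{Lemma}
\begin{proof}
Some functional equals $1$ at $x$ and vanishes on $S\setminus\{x\}$ if and only
if $x\notin\langle S\setminus\{x\}\rangle$. This proves the claim for
$H_\cZ^*$. The only row that $H_\cZ$ lacks is $X$ in $EG$. If $X$ meets $S$
exactly once, then so does one of two complementary hyperplanes.
\end{proof}

\begin{Theorem}\label{opt}
Up to the order of the rows, $H_\cL$ is the unique BEC-optimal parity-check
matrix of $\mathcal S(m)$ or $RM(m,1)$. For $m\ge3$, the same is true of
$H_\cZ$ for $\mathcal H(m)$ or $\hat{\mathcal H}(m)$.
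\end{Theorem}
\begin{proof}
By Lemmas \ref{stL} and \ref{stZ}, each matrix has the SSD of the corresponding
$H^*$. The dual distances are $d\ge3$ and $2^{m-1}\ge4$, so by Proposition
\ref{nec} any parity-check matrix with that SSD contains all of its rows.
\end{proof}

\begin{Remark}
The condition $m\ge3$ is implicit in \cite[Theorem 1]{jxf}, and it is
necessary. For $m=2$ the code $\cZ$ is a repetition code. The $n-1$ rows
$\{i,i+1\}$ then leave only $\emptyset$ and $X$ as stopping sets, whereas
$H_\cZ$ has $\binom n2$ rows. The formulas below hold for all $m\ge2$.
\end{Remark}

\section{Generators in Finite Geometries}

In this section a \emph{tuple} is an ordered list of distinct points of $X$. We
classify tuples by the rank of the flat that they generate.

\begin{Lemma}\label{tuples}
For $0\le s\le\rho$, the number of $v$-tuples of rank $s$ is $p_s(n)\,c(v,s)$.
\end{Lemma}
\begin{proof}
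Call this number $a(v,s)$, so that $a(0,s)=\delta_{s,0}$. A $(v+1)$-tuple of
rank $s$ arises in one of two ways. Either we extend a $v$-tuple of rank $s$ by
one of the $f_s-v$ unused points of its flat, or we extend a $v$-tuple of rank
$s-1$ by one of the $n-f_{s-1}$ points outside its flat. Thus
\[
a(v+1,s)=(f_s-v)\,a(v,s)+(n-f_{s-1})\,a(v,s-1),
\]
where the last term is absent if $s=0$. By (\ref{p}) and (\ref{rec}), the
numbers $p_s(n)c(v,s)$ have the same initial values and the same recursion.
\end{proof}

\begin{Proposition}\label{sieve}
For $0\le r\le\rho$, the number of stopping sets of $H_\cZ$ with size $u$ and
rank $r$ is
\begin{equation}\label{Tur}
T_{u,r}=\frac{p_r(n)}{u!}\sum_{k=0}^{\min\{u,r\}}(-1)^k\binom uk\,c(u-k,r-k).
\end{equation}
\end{Proposition}
\begin{proof}
In a $u$-tuple of rank $r$, call a position \emph{free} if no linear relation
among the entries involves it. By Lemma \ref{stZ}, $u!\,T_{u,r}$ counts the
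$u$-tuples of rank $r$ with no free position.

Fix a set $K$ of $k$ positions. They are all free if and only if deleting them
preserves the dimension $u-r$ of the space of relations, that is, if and only
if the other $u-k$ entries have rank $r-k$. This is impossible for $k>r$. For
$k\le r$, we obtain each such tuple exactly once by first filling the positions
outside $K$ with a tuple of rank $r-k$, and then filling $K$ from left to right
with points that each raise the rank. By Lemma \ref{tuples}, this can be done in
\[
p_{r-k}(n)\,c(u-k,r-k)\prod_{i=r-k}^{r-1}(n-f_i)=p_r(n)\,c(u-k,r-k)
\]
ways. Inclusion-exclusion over $K$ gives (\ref{Tur}).
\end{proof}

\section{Stopping Set Distributions}

We now read off the four SSDs.

\subsection{Simplex Codes and First Order Reed-Muller Codes}

Lemma \ref{stL} and (\ref{N}) give Theorems 2 and 4 of \cite{jxf} at once.

\begin{Theorem}\label{ssdL}
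For the matrix $H_\cL$ we have $T_0=T_n=1$, and
\begin{align*}
T_{2^m-2^{\mu+1}}&=N(m-1,\mu),&&0\le\mu\le m-2,&&\text{for }\mathcal S(m),\\
T_{2^m-2^{\mu}}&=N(m,\mu),&&0\le\mu\le m-1,&&\text{for }RM(m,1).
\end{align*}
All other $T_u$ are zero.
\end{Theorem}

\subsection{Hamming Codes and Extended Hamming Codes}

Summing (\ref{Tur}) over $r$ gives one formula for both codes and all sizes.

\begin{Theorem}\label{ssdZ}
For $\mathcal H(m)$ and $\hat{\mathcal H}(m)$, and for $0\le u\le n$,
\[
T_u(H_\cZ)=\frac1{u!}\sum_{r=0}^{\rho}p_r(n)
\sum_{k=0}^{\min\{u,r\}}(-1)^k\binom uk\,c(u-k,r-k).
\]
\end{Theorem}

This determines the SSD completely. To obtain it in the exact form of Theorems
3 and 5 of \cite{jxf}, it only remains to substitute the values of the $f_i$.
Put $\beta_h=2^h(2^{h+1}-1)$ in $PG$ and $\beta_h=2^h(2^h-1)$ in $EG$, and
define
\begin{align}
B(v,l)&=\sum_{j=0}^{l}(-1)^j\,2^{j(j-1)/2}\,N(l,l-j)\binom{f_{l-j+1}}{v},
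\label{B}\\
G(u,l)&=\sum_{k=0}^{l-1}\frac{(-1)^k}{k!}\,B(u-k,l-k)
\prod_{i=1}^{k}\beta_{l-i+1}.\label{G}
\end{align}
These are the expressions in \cite[Lemmas 8 and 12]{jxf}, where $N(l,l-j)$ is
also written with Gaussian coefficients, as $\left[{l+1\atop j}\right]$ in $PG$
and as $2^j\left[{l\atop j}\right]$ in $EG$.

\begin{Theorem}\label{orig}
Let $l_0=\lfloor\log_2u\rfloor$ and $u_0=2^{m-1}$ for $\mathcal H(m)$, and let
$l_0=\lceil\log_2u\rceil$ and $u_0=2^{m-1}+1$ for $\hat{\mathcal H}(m)$. Then
\[
T_u(H_\cZ)=
\begin{cases}
1,&u=0,\\
0,&0<u<d,\\
\sum_{l=l_0}^{\min\{u-2,\,\rho-1\}}N(\rho-1,l)\,G(u,l),&d\le u\le u_0,\\
\binom nu,&u_0<u\le n.
\end{cases}
\]
\end{Theorem}
\begin{proof}
We first check the ranges, using Lemma \ref{stZ}. A nonempty stopping set is
linearly dependent. So if it has size $u$ and rank $l+1$, then $u\ge d$ and
$l+2\le u\le f_{l+1}$, and the last inequality says that $l\ge l_0$. If
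$u>u_0=f_{\rho-1}+1$, then any $u-1$ points have rank $\rho$, so every $u$-set
is a stopping set.

It remains to show that $T_{u,l+1}=N(\rho-1,l)G(u,l)$ for $u\ge l+2$. Put
$\gamma_s=p_s(f_s)$. Taking the powers of $2$ out of the factors of (\ref{p})
gives $\gamma_{l+1}=\beta_1\cdots\beta_l$. For $a,b\ge1$, the difference
$f_a-f_b$ is a fixed multiple of $2^a-2^b$. Hence, for $1\le t\le s$ and
$j=s-t$,
\[
\frac{\gamma_s}{\prod_{0\le i\le s,\ i\ne t}(f_t-f_i)}
=\frac{p_t(f_s)}{p_t(f_t)}\prod_{i=1}^{j}\frac{f_s-f_{s-i}}{f_t-f_{t+i}}
=N(s-1,t-1)\prod_{i=1}^{j}\bigl(-2^{\,j-i}\bigr).
\]
The last product is $(-1)^j2^{j(j-1)/2}$, and the term $t=0$ of (\ref{c})
vanishes for $v\ge1$. Thus (\ref{c}) and (\ref{B}) agree term by term:
\[
\gamma_s\,c(v,s)=v!\,B(v,s-1)\qquad(v,s\ge1).
\]
Now take $r=l+1$ in (\ref{Tur}). The terms $k=l$ and $k=l+1$ vanish, because
$c(v,1)=0$ for $v\ge2$ and $c(v,0)=0$ for $v\ge1$. Therefore
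\[
T_{u,l+1}=\frac{p_{l+1}(n)}{\gamma_{l+1}}\sum_{k=0}^{l-1}\frac{(-1)^k}{k!}\,
\frac{\gamma_{l+1}}{\gamma_{l+1-k}}\,B(u-k,l-k)=N(\rho-1,l)\,G(u,l).\qedhere
\]
\end{proof}

\begin{Example}
In $PG$, the recursion (\ref{rec}) gives the following values of $c(v,s)$,
which do not depend on $m$.
\[
\begin{array}{c|ccccccc}
s\backslash v&2&3&4&5&6&7&8\\ \hline
2&1&1&0&0&0&0&0\\
3&0&1&5&15&30&30&0\\
4&0&0&1&16&175&1605&12870
\end{array}
\]
For $\mathcal H(4)$ we have $p_3(15)=2520$ and $p_4(15)=20160$, so Theorem
\ref{ssdZ} gives
\[
T_6=\frac{2520\cdot30+20160\cdot(175-6\cdot15)}{6!}=2485.
\]
In the same way $T_3,\dots,T_8$ are $35$, $105$, $483$, $2485$, $5595$, $6315$,
as in \cite[Example 2]{jxf}. For $\mathcal H(5)$ we get $T_5=8463$,
$T_6=88753$ and $T_7=798095$; the value $88573$ printed there has two digits
transposed. For $\hat{\mathcal H}(3)$ we get
$\sum_uT_ux^u=1+14x^4+28x^6+8x^7+x^8$, as in \cite[Table I]{wa2}.
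\end{Example}

\section{Conclusions}

We have reproved the results of \cite{jxf} on the BEC-optimal matrices and the
SSDs of the Simplex, Hamming, first order Reed-Muller and extended Hamming
codes. The enumeration needs one recursion and one application of
inclusion-exclusion. The powers of $2$ and the Gaussian coefficients in the
original formulas come from the denominators of a divided difference. Since
Section 4 uses only that flats of equal rank have equal size, Theorem
\ref{ssdZ} also gives the SSD of $H^*$ for the $q$-ary Hamming code of
redundancy $m$, on taking $\rho=m$ and $f_r=(q^r-1)/(q-1)$.

\begin{thebibliography}{99}

\bibitem{aw}
K. A. S. Abdel-Ghaffar and J. H. Weber, ``Complete enumeration of stopping sets
of full-rank parity-check matrices of Hamming codes,'' \emph{IEEE Trans.
Inform. Theory}, vol. 53, no. 9, pp. 3196--3201, 2007.

\bibitem{db}
C. de Boor, ``Divided differences,'' \emph{Surveys in Approximation Theory},
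vol. 1, pp. 46--69, 2005.

\bibitem{dptru}
C. Di, D. Proietti, I. E. Telatar, T. J. Richardson, and R. L. Urbanke,
``Finite-length analysis of low-density parity-check codes on the binary
erasure channel,'' \emph{IEEE Trans. Inform. Theory}, vol. 48, no. 6,
pp. 1570--1579, 2002.

\bibitem{eb}
J. N. Eberhardt, ``Computing the Tutte polynomial of a matroid from its lattice
of cyclic flats,'' \emph{Electron. J. Combin.}, vol. 21, no. 3, Paper P3.47,
2014.

\bibitem{e}
T. Etzion, ``On the stopping redundancy of Reed-Muller codes,'' \emph{IEEE
Trans. Inform. Theory}, vol. 52, no. 11, pp. 4867--4879, 2006.

\bibitem{gr}
J. Goldman and G.-C. Rota, ``On the foundations of combinatorial theory IV:
Finite vector spaces and Eulerian generating functions,'' \emph{Stud. Appl.
Math.}, vol. 49, pp. 239--258, 1970.

\bibitem{jxf}
Y. Jiang, S.-T. Xia, and F.-W. Fu, ``Stopping set distributions of some linear
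codes,'' arXiv:1003.0367, 2010.

\bibitem{mp}
E. G. Mphako, ``Tutte polynomials of perfect matroid designs,'' \emph{Combin.
Probab. Comput.}, vol. 9, pp. 363--367, 2000.

\bibitem{sv}
M. Schwartz and A. Vardy, ``On the stopping distance and the stopping
redundancy of codes,'' \emph{IEEE Trans. Inform. Theory}, vol. 52, no. 3,
pp. 922--932, 2006.

\bibitem{wa2}
J. H. Weber and K. A. S. Abdel-Ghaffar, ``Results on parity-check matrices with
optimal stopping and/or dead-end set enumerators,'' \emph{IEEE Trans. Inform.
Theory}, vol. 54, no. 3, pp. 1368--1374, 2008; arXiv:cs/0607024.

\end{thebibliography}
\end{document}
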